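# Twisted conjugacy in connected algebraic groups: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhunia and Bose proved that a connected linear algebraic group has the algebraic $R_\infty$-property if and only if each of its automorphisms has infinitely many fixed points. We give a short proof of both directions, in every characteristic. It uses neither Steinberg's theorem nor any structure theory of algebraic groups. The key fact is that any action of such a group on its own underlying variety is transitive as soon as one stabilizer is finite. We prove this by counting points over a finite field.

## 1. Introduction

Throughout, $G$ is a connected linear algebraic group over an algebraically closed field $k$. Endomorphisms, automorphisms and actions are algebraic. An endomorphism $\varphi$ defines the twisted conjugation action
$$g\cdot x=g\,x\,\varphi(g)^{-1}$$
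of $G$ on itself. Write $R(\varphi)$ for the number of orbits and $G^\varphi$ for the group of fixed points of $\varphi$. The group $G$ has the *algebraic $R_\infty$-property* if $R(\varphi)=\infty$ for every automorphism $\varphi$.

**Theorem 1** (Bhunia–Bose [BB2, Theorem 2.5]). *$G$ has the algebraic $R_\infty$-property if and only if $G^\varphi$ is infinite for every automorphism $\varphi$ of $G$.*

We prove it in the following stronger form.

**Theorem 2.** *For any endomorphism $\varphi$ of $G$, the following are equivalent:*

1. *$G^\varphi$ is finite;*
2. *$R(\varphi)$ is finite;*
3. *$R(\varphi)=1$.*

### Previous work

The proof of Theorem 1 in [BB2] combines three results.

* **Steinberg's theorem** [St1, Theorem 10.1]. This is (1)⇒(3) for surjective $\varphi$. Its proof uses the theory of Borel subgroups to reduce to solvable groups.
* **The non-solvable case.** The main theorem of [BB1] says that a non-solvable $G$ has the algebraic $R_\infty$-property. Its proof uses Chevalley groups, the classification of their automorphisms, and Springer's twisted invariant theory.
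* **The solvable case** [BB2, Theorem 2.4]. Here $R(\varphi)\in\{1,\infty\}$ for every automorphism, by a case analysis on a maximal torus and the unipotent radical.

If Steinberg's theorem is granted, there is a shortcut: apply it to $g\mapsto x\varphi(g)x^{-1}$, where $x$ has a dense orbit. Indeed, condition (2) already appears in the version of Steinberg's theorem recorded in [WY, Theorem 1.1]. This shortcut leaves all the difficulty inside Steinberg's theorem.

Short proofs of that theorem are known when $\varphi$, or a power of it, is a Frobenius map [La, St2, Mü]; see [GM, Theorem 1.4.8]. They do not apply here, because no power of an automorphism of a group of positive dimension is a Frobenius map.

### What is new

The contribution of this note is the proof. It derives Theorem 2, and with it the general form of Steinberg's theorem, from a statement in which $\varphi$ does not appear.

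**Theorem 3.** *Let $G$ act in any way on the variety $G$. If some point has a finite stabilizer, then the action is transitive.*

I do not know a reference for Theorem 3 or for this route to Steinberg's theorem. The idea is that, over $\mathbb F_q$, an orbit with finite stabilizer has as many rational points as $G$, so there is no room for a second orbit. The proof uses no Borel subgroups, tori, radicals, root systems, quotient groups or Lie algebras.

The individual techniques are classical. Step 1 below reproves Lang's theorem [La], combining ideas from [St2] and [Mü]. The count in Step 2 is a standard consequence of Lang's theorem; compare [An, Lemma 5.4]. Step 3 is the reduction to finite fields familiar from the Ax–Grothendieck theorem [Ax, Se].

## 2. Preliminaries

A connected algebraic group is an irreducible variety. Beyond this, we use three general facts of algebraic geometry, none of which concerns groups.

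**(A) Fibre dimension** [Hu, §4.3]. Let $X\to Y$ be a dominant morphism of irreducible varieties. Its image contains a nonempty open set over which all fibres have dimension $\dim X-\dim Y$.

**(B) Nullstellensatz** [Bo, Ch. V, §3]. If a polynomial $v$ over $k$ vanishes at all common zeros of $u_1,\dots,u_s$, then $v^m=\sum w_iu_i$ for some $m\ge1$ and some polynomials $w_i$. Also, the quotient of a finitely generated commutative ring by a maximal ideal is a finite field.

**(C) Bertini–Noether** [EGA, Théorème 9.7.7]. Let $A\subset k$ be a finitely generated subring, and let $f_1,\dots,f_r$ be polynomials over $A$ whose zero set over $k$ is irreducible. Then there is a nonzero $c\in A$ such that, under every homomorphism from $A[1/c]$ to an algebraically closed field, the images of the $f_i$ have an irreducible zero set.

The appendix gives a short elementary proof of the case of (C) that we need.

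**Lemma.** *Let $G$ act on the variety $G$. The orbit of a point is dense if and only if the stabilizer of that point is finite. There is at most one dense orbit.*

*Proof.* The nonempty fibres of $g\mapsto g\cdot x$ are cosets of the stabilizer $G_x$. So (A) gives $\dim\overline{G\cdot x}=\dim G-\dim G_x$, which proves the first claim. By (A) again, a dense orbit contains a nonempty open set. Any two such sets meet, since $G$ is irreducible. ∎

## 3. Proof of Theorem 3

Embed $G$ as a closed subgroup of some $\mathrm{SL}_n(k)$. Then $G$ is the zero set of polynomials $f_1,\dots,f_r$ in the matrix entries, among which we include $\det-1$. The action is given by a matrix of polynomials, $g\cdot x=\mu(g,x)$.

Let $a\in G$ have finite stabilizer $H$, and let $b\in G$. We must show that $b\in G\cdot a$.

In Steps 1 and 2 we assume $k=\overline{\mathbb F}_p$. Choose a finite field $\mathbb F_q$ containing the coefficients of the $f_i$ and of $\mu$, and the entries of $a$ and $b$. Let $F$ raise each matrix entry to the $q$-th power. Then $F$ is an endomorphism of $G$, the group $G^F$ is finite and contains $a$ and $b$, and
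$$F(g\cdot x)=F(g)\cdot F(x).$$

**Step 1. The map $L:G\to G$, $L(g)=g^{-1}F(g)$, is surjective.**

Consider the auxiliary action $g*x=gxF(g)^{-1}$. An element $g$ of the stabilizer of $x$ satisfies $F(g)=x^{-1}gx$. These equations express each $g_{ij}^{\,q}$ as a linear form in the entries of $g$. Modulo them, the polynomial ring in the $g_{ij}$ is spanned by the finitely many monomials with all exponents less than $q$. Hence they have finitely many solutions.

By the Lemma, every $*$-orbit is dense, so there is only one. The $*$-orbit of the identity $e$ is $L(G)$.

**Step 2. Counting.**

Let $S=L^{-1}(H)$. By Step 1 every fibre of $L$ is nonempty, and is therefore a coset $G^Fg$. Thus
$$|S|=|G^F|\,|H|.$$
If $g\in S$, then $F(g)\in gH$, so $F(g\cdot a)=F(g)\cdot a=g\cdot a$. We therefore have a map
$$S\longrightarrow G^F,\qquad g\longmapsto g\cdot a .$$
Each fibre lies in a coset $gH$, so the image has at least $|S|/|H|=|G^F|$ elements. The map is thus surjective, and $b\in G\cdot a$. This proves the theorem over $\overline{\mathbb F}_p$.

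**Step 3. Arbitrary $k$.**

Suppose that $b\notin G\cdot a$. We specialize this counterexample to some $\overline{\mathbb F}_p$. Choose a monic polynomial $P\in k[t]$ that vanishes at every entry of every element of $H$. The matrices $e,a,b$ satisfy the equations of $G$, and for all $n\times n$ matrices $x,y,z$:

* if $x,y\in G$, then $xy^{-1}\in G$ and $\mu(x,y)\in G$;
* if $x,y,z\in G$, then $\mu(e,z)=z$ and $\mu(xy,z)=\mu(x,\mu(y,z))$;
* if $x\in G$ and $\mu(x,a)=a$, then $P(x_{ij})=0$ for all $i,j$;
* if $x\in G$ and $\mu(x,a)=b$, then $1=0$.

Write $y^{-1}$ as the adjugate of $y$. The statements above then form a finite list of polynomial implications
$$u_1=\dots=u_s=0\ \Longrightarrow\ v=0.$$
By (B), each is witnessed by an identity $v^m=\sum w_iu_i$. Let $A\subset k$ be a finitely generated subring containing the entries of $a$ and $b$ and the coefficients of the $f_i$, of $\mu$, of $P$ and of all the $w_i$.

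Take $c$ as in (C). By (B), reduction modulo a maximal ideal gives a homomorphism $A[1/c]\to\overline{\mathbb F}_p$ for some prime $p$. Apply it to all the data. The identities are preserved, so the four statements remain true.

The first two say that we obtain a closed subgroup $G'\subset\mathrm{SL}_n(\overline{\mathbb F}_p)$ acting on the variety $G'$. It is connected by (C), and it contains the images $a',b'$ of $a,b$. The third says that $a'$ has a finite stabilizer, because the image of $P$ is still monic. The fourth says that $b'\notin G'\cdot a'$. This contradicts Step 2. ∎

## 4. Proof of Theorems 1 and 2

Consider the action $g\cdot x=gx\varphi(g)^{-1}$. The stabilizer of $e$ is $G^\varphi$.

(1)⇒(3). This is Theorem 3.

(2)⇒(3). Since $G$ is irreducible, one of the finitely many orbits is dense. Its points have finite stabilizers by the Lemma, so Theorem 3 applies.

(3)⇒(1) and (2). The orbit of $e$ is dense, so $G^\varphi$ is finite by the Lemma. Condition (2) is trivial.

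This proves Theorem 2. Theorem 1 follows by applying (1)⇔(2) to every automorphism of $G$. ∎

**Remark 1.** The "if" direction of Theorem 1, which was the new direction in [BB2], needs only the Lemma. Suppose $R(\varphi)<\infty$ for an automorphism $\varphi$. Then some $x$ has a dense orbit and hence a finite stabilizer. That stabilizer is the fixed-point group of the automorphism $g\mapsto x\varphi(g)x^{-1}$.

**Remark 2.** The proof of Theorem 2 applies unchanged to the action $g\cdot x=\psi(g)x\varphi(g)^{-1}$ defined by two arbitrary endomorphisms. There is one orbit if $\{g:\psi(g)=\varphi(g)\}$ is finite, and there are infinitely many otherwise.

## 5. Borel subgroups

The other theorem announced in the abstract of [BB2] also has a short proof, independent of the above. It requires no description of the automorphisms of a Borel subgroup.

**Theorem 4** ([BB2, Theorem 2.10]). *A Borel subgroup $B$ of a nontrivial connected semisimple group has the algebraic $R_\infty$-property.*

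*Proof.* Consider the character $\delta(g)=\det(\mathrm{Ad}(g)\mid\mathrm{Lie}\,B)$ of $B$. For an automorphism $\varphi$ of $B$ we have
$$\mathrm{Ad}(\varphi(g))=d\varphi\circ\mathrm{Ad}(g)\circ d\varphi^{-1},$$
so $\delta\circ\varphi=\delta$. Hence $\delta(gx\varphi(g)^{-1})=\delta(x)$, that is, $\delta$ is constant on twisted conjugacy classes. On a maximal torus, $\delta$ is the sum of the positive roots, which is a nontrivial character. So $\delta$ takes infinitely many values, and $R(\varphi)=\infty$. ∎

## Appendix: Step 3 without quoting (C)

Fact (C) served only to keep $G'$ connected. This can instead be arranged by lengthening the list of implications in Step 3.

Every irreducible variety is birational to a hypersurface [Ha, Proposition I.4.9]. So some nonempty principal open set $U\subset G$ is isomorphic to a principal open subset $Y$ of a hypersurface $Q=0$, with $Q$ irreducible. Finitely many translates $g_iU$ cover $G$, and they have a common point $z_0$ because $G$ is irreducible.

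Express each inequality $h\neq0$ as an equation $th=1$, with an extra coordinate $t$. Each of the following statements is then a finite list of polynomial equalities or implications:

* two given polynomial maps are mutually inverse maps between $U$ and $Y$;
* the $g_i$ lie in $G$, each $g_i^{-1}z_0$ lies in $U$, and no point of $G$ lies outside all the $g_iU$;
* the equation $Q=Q_1Q_2$ has no solution in the coefficients of polynomials $Q_1,Q_2$ of degree less than $\deg Q$.

Include these data and their Nullstellensatz identities when choosing $A$, and take $c=1$. After specialization $Q$ is still irreducible. So $G'$ is a union of irreducible sets with a common point, and is therefore connected.

## References

[An] J. Antor, *An exotic Springer correspondence for $F_4$*, arXiv:2508.14199.

[Ax] J. Ax, *Injective endomorphisms of varieties and schemes*, Pacific J. Math. 31 (1969), 1–7.

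[BB1] S. Bhunia and A. Bose, *Twisted conjugacy in linear algebraic groups*, arXiv:2004.09635.

[BB2] S. Bhunia and A. Bose, *Twisted conjugacy in linear algebraic groups II*, arXiv:2106.04242.

[Bo] N. Bourbaki, *Commutative Algebra, Chapters 1–7*, Springer, 1989.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, troisième partie*, Publ. Math. IHÉS 28 (1966).

[GM] M. Geck and G. Malle, *Reductive groups and Steinberg maps*, arXiv:1608.01156.

[Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[Hu] J. E. Humphreys, *Linear Algebraic Groups*, Springer, 1975.

[La] S. Lang, *Algebraic groups over finite fields*, Amer. J. Math. 78 (1956), 555–563.

[Mü] P. Müller, *Algebraic groups over finite fields, a quick proof of Lang's theorem*, Proc. Amer. Math. Soc. 131 (2003), 369–370.

[Se] J.-P. Serre, *How to use finite fields for problems concerning infinite fields*, arXiv:0903.0517.

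[St1] R. Steinberg, *Endomorphisms of linear algebraic groups*, Mem. Amer. Math. Soc. 80 (1968).

[St2] R. Steinberg, *On theorems of Lie–Kolchin, Borel, and Lang*, in *Contributions to Algebra*, Academic Press, 1977, 349–354.

[WY] T. Wedhorn and Y. Yatsyshyn, *Purity of zip strata with applications to Ekedahl–Oort strata of Shimura varieties of Hodge type*, arXiv:1404.0577.
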